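\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,cite}

\newcommand{\be}{\begin{equation}}
\newcommand{\ee}{\end{equation}}
\newcommand{\ep}{\varepsilon}
\newcommand{\om}{\omega}
\newcommand{\gm}{\gamma}
\newcommand{\lgl}{\langle}
\newcommand{\rgl}{\rangle}
\newcommand{\Tr}{\operatorname{Tr}}
\newcommand{\supp}{\operatorname{supp}}

\begin{document}

\begin{center}
{\Large\bf Stability of insulating states in optical lattices
against collective atomic vibrations}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\begin{abstract}
Repulsive bosons in a deep optical lattice are studied in continuous space,
with no single-band, harmonic, or mean-field approximation, so that all
collective vibrations are included. It is proved that the equilibrium state
is a Mott insulator whenever a few inequalities for a single lattice cell
hold. Uniformly in the system size, the ground state is unique and gapped,
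and at low temperature the compressibility is exponentially small and the
one-body density matrix decays exponentially. For local interactions, at
every integer filling and in one, two, and three dimensions, it suffices that
the on-site energy $U$ exceed a constant multiple of the hopping parameter
$J$. The Mott gap is then asymptotically equal to $U$. At unit filling in one
and two dimensions, an arbitrarily weak dipolar repulsion gives an insulator
in a sufficiently deep lattice. The Lindemann ratio tends to zero with
increasing lattice depth. The stability conditions obtained earlier from
acoustic phonons are therefore not necessary.
\end{abstract}

\section{Introduction}

The insulating states of cold bosons in optical lattices \cite{Greiner} are
commonly explained by the Bose--Hubbard model \cite{Fisher,Jaksch}. That model
keeps one fixed orbital in each well. It leaves out the motion of atoms inside
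the wells, which interactions can make collective. One may therefore ask
whether the insulator survives when this motion is restored.

Yukalov and Ziegler \cite{YZ} addressed this question by adding phonons to an
extended Hubbard model, decoupling them from the atomic operators, and applying
the Lindemann criterion. They found no stable localized state in one dimension,
and none at positive temperature in two. In three dimensions they obtained the
requirement
\be
\label{YZ}
\frac{a_s}{l_0}>\frac{8.137}{\nu^3}\left(\frac{V_0}{J}\right)^2
\left(\frac{l_0}{a}\right)^6 ,
\ee
where $a_s$ is the scattering length, $l_0$ the oscillator length of a well,
$\nu$ the filling, $V_0$ the lattice depth, $J$ the hopping parameter, and $a$
the lattice spacing. The right-hand side grows exponentially with $\sqrt{V_0}$,
and the observed insulators were interpreted as metastable. The approach was
developed further in Refs. \cite{YZ2,Y20}.

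Rigorous results on Mott phases concern discrete models. They include
perturbation theories around the atomic limit \cite{BKU,DFF,Yarotsky,DFP}, the
hard-core gas in a staggered potential \cite{ALSSY}, the phase boundary of a
truncated Bose--Hubbard model \cite{FFU}, and a recent bound on the charge gap
of the fermionic Hubbard model \cite{Grover}. In continuous space, suppressed
number fluctuations have been proved for two wells \cite{RS,ORS}. Monte Carlo
studies of extended continuous systems find Mott lobes that can differ
substantially from the Hubbard ones \cite{QMC}. We know of no earlier proof of a
Mott phase for the continuous Bose gas in an optical lattice of arbitrary size.

The present paper gives such a proof. We derive a sufficient criterion of
stability that involves only one lattice cell and the tail of the interaction.
It admits hard cores, delta interactions in one dimension, and summable power
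laws. For hard spheres in a deep three-dimensional lattice, it is satisfied when
\be
\label{new}
C\,\frac{J}{\om_0}\le\frac{a_s}{l_0}\le\frac{l_0}{a}\;,
\ee
where $\om_0$ is the frequency of a well and $C$ depends only on $\nu$. Thus an
exponentially small scattering length suffices, where Eq. (\ref{YZ}) asks for
an exponentially large one.

We use the Brownian representation of the Bose gas \cite{Ginibre,SimonFI} and a
cluster expansion in discrete imaginary time. The way such an expansion yields a
gap is known from lattice systems \cite{KT,BKU,DFF,Yarotsky}. In the continuum
there is no small hopping operator in which to expand, and the interaction may be
infinite. The new step, made in Secs. 3 and 4, is to expand in the sets of cells
that the paths approach. Its small parameter is the difference between the
Dirichlet and Neumann energies of one cell. The criterion is derived and stated
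in Sec. 5, and the later sections give its consequences.

We set $\hbar=k_B=1$, and choose the units of mass and length so that $2m=1$
and $a=1$.

\section{Model and single-cell quantities}

Consider bosons on a torus of integer side $L\ge4$ in dimension $d=1,2,3$. There
are $N_L=L^d$ sites $j$. The Hamiltonian is
\be
\label{H}
H=\sum_{i}h_i+\sum_{i<k}\Phi(x_i-x_k),\qquad h=-\nabla^2+V,\qquad
V(x)=V_0\sum_{\alpha=1}^d\sin^2(\pi x_\alpha),
\ee
with differences of positions taken by the minimum-image rule. The recoil energy,
well frequency, and oscillator length are
\[
E_R=\pi^2,\qquad \om_0=2\pi\sqrt{V_0},\qquad l_0=\sqrt{2/\om_0}.
\]

The interaction is a sum of two even nonnegative parts,
$\Phi=\Phi_{loc}+\Phi_{non}$. The local part vanishes for $|x|_\infty>R$, where
$0\le R\le1/2$ and $|\cdot|_\infty$ is the maximum norm. It may take the value
$+\infty$, and for $d=1$ it may be $g\delta(x)$. The nonlocal part is bounded.
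Operators are defined by quadratic forms, and semigroups are extended by zero
to forbidden configurations.

To each site we attach three concentric cubes. The \emph{cell} $Q_j$ has side
$1$, the open \emph{core} $Q_j^-$ has side $1-R$, and the closed \emph{enlarged
cell} $Q_j^+$ has side $1+R$. The Fock space is the tensor product of the Fock
spaces of the cells. The number of atoms in $Q_j$ is $n_j$, and
$N_Y=\sum_{j\in Y}n_j$.

For $i\ne j$, let $u_{ij}$ be the supremum of $\Phi_{non}(x-y)$ over $x\in Q_i$,
$y\in Q_j$, and put $u_{ii}=0$. Let $u$ be the sum $\sum_ju_{ij}$ on the infinite
lattice. It bounds the same sum on every torus.

Denote by $E_n$ the ground-state energy of $n$ atoms in a cell with Neumann
conditions, and by $E_n^D$ that in a core with Dirichlet conditions. Both include
the full interaction $\Phi$, and $E_0=E_0^D=0$. Put
\be
\ep=E_1,\qquad w_n=E_n^D-E_n,\qquad w=w_1 .
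\ee
By reflection symmetry, $\ep$ is the bottom of the lowest Bloch band. We define
$J$ by writing the width of this band as $4dJ$. Appendix A shows that
\be
\label{wJ}
w\le16\,d\,J_R,\qquad J_R\equiv J\exp\left(2R\sqrt{V_0}\right).
\ee
In particular, $J_R<2J$ when $R\le l_0^2$. We always assume $V_0\ge V_*$, where
$V_*\ge1$ is a fixed number above which $\ep\le d\om_0$ and the one-atom Neumann
gap is at least $\om_0/2$.

Fix an integer filling $\nu\ge1$ and a number $\kappa\ge1$. We require that an
isolated cell prefer $\nu$ atoms. That is, for some chemical potential $\mu$ and
some $\gm>0$,
\be
\label{cell}
E_n-\mu n\ge E_\nu-\mu\nu+\gm|n-\nu|\quad(n\ge0),\qquad \mu-\ep\le\kappa\gm .
\ee
We also require that the second level $E_{\nu}^{D,2}$ of $\nu$ atoms in a core,
counted with multiplicity, satisfy
\be
\label{cellgap}
E_{\nu}^{D,2}\ge E_\nu^D+\gm .
\ee
Let $P_j$ be the rank-one projector onto the ground state of $\nu$ atoms in
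$Q_j^-$. The last requirement is that the cells be weakly coupled:
\be
\label{small}
w+w_\nu+u\le\delta\gm,\qquad \gm\le\delta\om_0 .
\ee
Conditions (\ref{cell})--(\ref{small}) are assumed throughout Secs. 3--5.

We shall work with
\be
K=H-\mu N-N_L(E_\nu^D-\mu\nu).
\ee
The corresponding operators on the Fock space of one cell are
\[
K^N=H^N-\mu n-(E_\nu-\mu\nu),\qquad K^D=H^D-\mu n-(E^D_\nu-\mu\nu),
\]
where $H^N$ is the Neumann Hamiltonian of the cell and $H^D$ the Dirichlet
Hamiltonian of the core. They obey
\be
\label{KN}
K^N\ge\gm|n-\nu|,\qquad K^D\ge K^N-w_\nu,\qquad \Tr e^{-K^N/\gm}\le C_0 .
\ee
The first two relations are immediate, and the third is proved in Appendix A.
Taking $n=0$ in Eq. (\ref{cell}) gives $E_\nu-\mu\nu\le-\gm$. Hence also
$E_\nu^D-\mu\nu\le0$ for $\delta\le1$.

Imaginary time will be divided into slices of length
\be
\tau=s/\gm,\qquad s_0\le s\le2s_0,\qquad s_0\ge18 .
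\ee
The number $s_0$ is fixed first, and $\delta$ is then taken small. In particular,
$\tau w_\nu\le1$. The constants $C,C_0,C_1,C_2$ depend only on $d,\nu,\kappa$,
and not on $s_0$.

\section{Escape of an atom from its well}

For a continuous path $x(t)$, $0\le t\le\tau$, define its \emph{footprint} as the
set of sites $j$ such that the path meets $Q_j^+$. Call two sites adjacent if
$|i-j|_\infty=1$. Footprints have three elementary properties.

First, a footprint is connected, since only adjacent enlarged cells intersect.
Second, it equals $\{j\}$ exactly when the path stays in the core $Q_j^-$. Third,
paths with disjoint footprints do not interact through $\Phi_{loc}$. Indeed, if
$|x-y|_\infty\le R$ and the midpoint of $x$ and $y$ lies in $Q_j$, then both
points lie in $Q_j^+$.

Let $k+1$ be the number of sites in the footprint. Introduce the one-atom
operator $A_z$ with the kernel
\be
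A_z(x,y)=\int d\mathcal W^\tau_{xy}\;z^k\exp\left\{-\int_0^\tau[V(x(t))-\ep]\,dt\right\},
\ee
where $\mathcal W^\tau_{xy}$ is the conditional Wiener measure of
$e^{\tau\nabla^2}$. Thus $A_1=e^{-\tau(h-\ep)}$ and $A_0=e^{-\tau(h^D-\ep)}$,
where $h^D$ is the Dirichlet operator on the union of the cores. We now bound
$A_z$ for large $z$.

Let $\varphi>0$ be the periodic ground state of $h$. Conjugation by $\varphi$
turns $A_z$ into the operator $f\mapsto\mathbb E_x[z^kf(x(\tau))]$ on
$L^2(\varphi^2dx)$. The expectation refers to the reversible diffusion with
generator $\nabla^2+2\nabla\ln\varphi\cdot\nabla$, whose coordinates are
independent.

Consider one coordinate. Let $\varphi_D$ be its Dirichlet ground state on the
core interval around $0$, and put $\psi=\varphi_D/\varphi$. This function is even
and positive, and $(\varphi^2\psi')'=-(w/d)\varphi^2\psi$. Its maximum is
therefore at $0$. If $t_*$ is the exit time from the interval, then
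\[
e^{-\tau w/d}\psi(0)=\mathbb E_0[\psi(x(\tau));\,t_*>\tau]
\le\psi(0)\,\mathbb P_0(t_*>\tau),
\]
so that $\mathbb P_0(t_*\le\tau)\le\tau w/d$.

Lift the path to $\mathbb R^d$. To move a distance $2$, a coordinate must reach
an integer and then leave the core interval around the first integer reached. By
the strong Markov property, the probability of moving a distance $2$ in the
maximum norm within time $\tau$ is at most $\tau w$, from any starting point.

Cut the path each time it completes such a displacement. The probability of at
least $n$ cuts is at most $(\tau w)^n$, and each piece meets at most $6^d$
enlarged cells. The kernel is symmetric, so the Schur test gives, for $z\ge1$
and small $\tau w$,
\be
\label{Az2}
\|A_{z^2}\|\le\sup_x\mathbb E_x[z^{2k}]
\le\sum_{n\ge0}z^{2(n+1)6^d}(\tau w)^n\le2z^{2\cdot6^d}.
\ee

Next we compare $A_1$ with $A_0$. By Dirichlet--Neumann bracketing, each of $h$
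and $h^D$ has $N_L$ eigenvalues in $[\ep,\ep+w]$, and all its other eigenvalues
are at least $\ep+\om_0/2$. Let $\Pi$ and $\Pi^D$ be the projectors onto the low
levels. A unit vector in the range of $\Pi^D$ has $\lgl h-\ep\rgl=w$, whence
$\|(1-\Pi)\Pi^D\|^2\le2w/\om_0$. For projectors of equal finite rank,
$\|\Pi-\Pi^D\|=\|(1-\Pi)\Pi^D\|$. Therefore
\be
\label{A10}
\|A_1-A_0\|\le2\tau w+2e^{-\tau\om_0/2}+\sqrt{2w/\om_0}
\le2s\delta+2e^{-s/2\delta}+\sqrt2\,\delta .
\ee

The Cauchy--Schwarz inequality for the paths with $k\ge1$ gives
$\|A_z-A_0\|^2\le\|A_{z^2}\|\,\|A_1-A_0\|$. Since $\|A_0\|\le1$, Eqs.
(\ref{Az2}) and (\ref{A10}) show that, for any given $z\ge1$ and $s_0$,
\be
\label{Az}
\|A_z\|\le2
\ee
when $\delta$ is small enough. This holds uniformly in $L$, $R$, and $V_0$.

\section{Collective motion of atoms}

The Feynman--Kac formula represents $e^{-\tau K}$ as an integral, with
nonnegative weight, over finite unordered families of paths
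\cite{Ginibre,SimonFI}. For unbounded $\Phi\ge0$ the formula follows by monotone
convergence. For a delta interaction, the time integral of $\Phi$ is a local time.

Join two paths when their footprints intersect, and call each connected family a
\emph{block}. Label a block by $\xi=(X,p)$. Here $X$ is the union of its
footprints, and $p_j$, for $j\in X$, is the number of its footprints containing
$j$. Write $|p|=\sum_jp_j$. A site that belongs to no footprint counts as a block
with $p_j=0$. The sets $X$ are connected, and they partition the lattice.

Let $B_\xi$ be the path integral over the blocks with label $\xi$. It includes all
interactions inside the block, the chemical potential, and the factor
$e^{\tau|X|(E_\nu^D-\mu\nu)}$. It acts on the Fock space of the cells in $X$ and
conserves $N_X$. Different blocks interact only through $\Phi_{non}$.

\subsection*{Weights of blocks}

We use the Schatten norms $\|B\|_q=(\Tr|B|^q)^{1/q}$. If one kernel is bounded in
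absolute value by another, nonnegative, kernel, then the operator norms and the
norms with $q=2,4$ are ordered in the same way.

For $X=\{j\}$ and $p_j=n$, the operator $B_\xi$ is the $n$-atom part of
$e^{-\tau K^D}$. Equations (\ref{KN}) and (\ref{cellgap}) give
\be
\label{single}
\|B_\xi\|_1\le eC_0e^{-(s-1)|n-\nu|},\qquad
\|B_\xi-P_j\|_1\le eC_0e^{-(s-1)}\quad\text{if }n=\nu .
\ee

Now let $|X|\ge2$, and consider the part $B_{\xi,N}$ with $N$ paths. The sum of
the numbers $k$ over these paths is $|p|-N$. Because the block is connected,
\be
\label{conn}
|p|-N\ge|X|-1\ge|X|/2 .
\ee

We estimate $B_{\xi,N}$ in two ways. In the first, we keep only the restriction
that the paths stay inside the union of the cells in $X$. This bounds the kernel
by that of $e^{-\tau K_X}$, where $K_X$ is the Dirichlet version of $K$ on this
union. Dropping the interactions between cells and imposing Neumann conditions
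gives $K_X\ge\sum_{j\in X}(K_j^N-w_\nu)$. Hence
\be
\label{first}
\|B_{\xi,N}\|\le e^{-sN+(s\nu+1)|X|},\qquad \|B_\xi\|_2^2\le(e^2C_0)^{|X|}.
\ee

In the second, we drop all interactions and insert the identity
$1=z^{-(|p|-N)}\prod z^{k}$, the product being over the paths. After the
restrictions on the paths are removed, Eq. (\ref{Az}) and the inequalities
$\mu-\ep\le\kappa\gm$ and $E_\nu^D-\mu\nu\le0$ yield
\be
\label{second}
\|B_{\xi,N}\|\le z^{-(|p|-N)}\left(2e^{\kappa s}\right)^N .
\ee

The first estimate suppresses crowded blocks, and the second suppresses escapes
from the cores. Take their geometric mean with weights $1-\theta$ and
$\theta\equiv1/(2\kappa+2)$:
\[
\|B_{\xi,N}\|\le e^{-(s/2-1)N}\,e^{(s\nu+1)|X|}\,z^{-\theta(|p|-N)} .
\]
Given $0<\lambda<1$, choose $z$ so that
$z^\theta=e^8(e^{2s_0\nu+1}/\lambda^2)^2$. Then $s\ge18$ and Eq. (\ref{conn})
imply $\|B_\xi\|\le e^{-8|p|}\lambda^{2|X|}$. Using
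$\|B\|_4^2\le\|B\|\,\|B\|_2$, we arrive at
\be
\label{block}
\|B_\xi\|_4\le e^{-4|p|}(C\lambda)^{|X|}\qquad(|X|\ge2).
\ee

Define $\zeta_\xi=e^{|p|+(4+\nu)|X|}\|B_\xi\|_4$. At most $C^n$ connected sets
of $n$ sites contain a given site. For $|X|\ge2$ all $p_j\ge1$, so that
$\sum_pe^{-|p|}\le1$. Choosing $\lambda$ small, depending on $s_0$, we obtain
from Eqs. (\ref{single}) and (\ref{block})
\be
\label{sums}
\sum_{\xi:\,X\ni j,\;|X|\ge2}\zeta_\xi e^{2|p|}\le e^{-s},\qquad
\sum_{\xi:\,X\ni j}\zeta_\xi e^{2|p|}\le C_1 .
\ee

\subsection*{Interactions between blocks}

The following standard bound on sums over trees will be used twice. Suppose that
nonnegative weights on a countable set, with $\bar f$ symmetric, satisfy
\be
\label{treecond}
\sum_y\bar f(x,y)\zeta(y)e^{c(y)}\le c(x)
\ee
for all $x$. Then the sum over the finite trees containing the vertex $x$ obeys
\be
\label{tree}
\sum_{\text{trees}\,\ni\,x}\;\prod_{\text{edges}}\bar f
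\prod_{\text{vertices }y\ne x}\zeta(y)\le e^{c(x)} .
\ee
To see this, let $S_n(x)$ be the sum over trees of height at most $n$ rooted at
$x$. Then $S_0=1$ and $S_{n+1}(x)\le\exp\sum_y\bar f(x,y)\zeta(y)S_n(y)$, and
induction gives Eq. (\ref{tree}).

Write the factor due to the nonlocal interaction of two blocks as
$1+f_{\xi\xi'}$. A block never has more than $p_i$ atoms in $Q_i$. Therefore
\be
-1\le f_{\xi\xi'}\le0,\qquad
|f_{\xi\xi'}|\le\bar f(\xi,\xi')\equiv\tau\sum_{i\in X}\sum_{j\in X'}u_{ij}p_ip'_j .
\ee
Expand $\prod(1+f_{\xi\xi'})$ in graphs whose vertices are the blocks. For
$|Y|\ge2$, let $D_Y$ be the sum of the path integrals over all connected graphs
whose blocks partition $Y$, including graphs with one vertex. For a single site,
put $D_{\{j\}}=e^{-\tau K_j^D}-P_j$. The path integral factorizes over the
components of a graph, which gives the exact representation
\be
\label{slice}
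e^{-\tau K}=\sum_{\{Y_1,\dots,Y_r\}\ \text{disjoint}}\;
\bigotimes_{l=1}^rD_{Y_l}\otimes\bigotimes_{j\notin\cup Y_l}P_j .
\ee

To control correlation functions, we use the norm
\be
\|D_Y\|_*=\sup_\Theta\left\|e^{N_Y}e^{\Theta}D_Ye^{-\Theta}\right\|_4,
\qquad\Theta=\sum_j\vartheta_jn_j ,
\ee
where the supremum is over real $\vartheta_j$ with
$|\vartheta_i-\vartheta_j|\le|i-j|_\infty$. Between the two ends of a path,
$\vartheta$ changes by at most $k$. The extra factors in this norm thus multiply
the weight of a block by at most $e^{|p|}$.

For $-1\le f\le0$, Penrose's inequality \cite{Penrose} states that the sum of
$\prod f$ over connected graphs is bounded in absolute value by the sum of
$\prod|f|$ over spanning trees. We apply it under the path integral. For
$|Y|\ge2$ it bounds $e^{(4+\nu)|Y|}\|D_Y\|_*$ by the sum of
$\prod\bar f\prod\zeta_\xi$ over the trees of blocks that partition $Y$.

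Put $\alpha=C_1\tau u$, which is at most $1$ for small $\delta$. By Eq.
(\ref{sums}), condition (\ref{treecond}) holds with $c(\xi)=\alpha|p|$. So the
trees with root $\xi$ and at least one edge contribute at most
$\zeta_\xi(e^{\alpha|p|}-1)\le\alpha\zeta_\xi e^{|p|}$. Take as the root the block
containing $j$. The trees with an edge then contribute at most $\alpha C_1$ in
total, and those without one at most $e^{-s}$. Finally, Eq. (\ref{single}) gives
$\|D_{\{j\}}\|_*\le Ce^{-s}$. Taking $\delta$ so small that
$\alpha C_1\le e^{-s}$, we conclude that
\be
\label{D}
\sum_{Y\ni j}e^{(4+\nu)|Y|}\|D_Y\|_*\le C_2e^{-s},
\ee
with $C_2$ independent of $s$.

\section{Criterion of stability}

Let $\beta=1/T=M\tau$ with an integer $M\ge4$. Every $T\le\gm/4s_0$ has this form
for some $s\in[s_0,2s_0]$. Substitute Eq. (\ref{slice}) for each slice in
\be
Z(y)=\Tr\left[e^{y(N-\nu N_L)}e^{-\beta K}\right],\qquad y\in\mathbb C,\quad|y|\le1 .
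\ee
Call an occurrence of $D_Y$ in slice $t$ a \emph{plate}, with support
$Y\times\{t-1,t\}$, time being counted modulo $M$. A \emph{polymer} $\Gamma$ is a
family of plates, disjoint within each slice, that is connected through
intersections of supports. Let $n(\Gamma)$ be its number of plates.

Since the $P_j$ have rank one, the trace factorizes over polymers. Thus $Z(y)$ is
the sum of $\prod W(\Gamma)$ over families of polymers with disjoint supports.
Here $W(\Gamma)$ is the trace with only the plates of $\Gamma$ present. Absorb the
factor containing $y$ in the last slice. As $M\ge4$, H\"older's inequality for
traces gives
\[
|W(\Gamma)|\le\overline W(\Gamma)\equiv\prod_{\text{plates}}e^{\nu|Y|}\|D_Y\|_* .
\]

Set $b=s-\ln(2C_2)$, which is positive for large $s_0$. Apply Eq. (\ref{tree}) to
plates, with $\bar f$ the indicator of intersection, $c=2|Y|$, and
$\zeta=e^{b+(2+\nu)|Y|}\|D_Y\|_*$. By Eq. (\ref{D}), the sum of $\zeta e^c$ over
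the plates containing a given point is at most $2C_2e^{b-s}=1$. This verifies
Eq. (\ref{treecond}) and yields
\be
\label{KPcond}
\sum_{\Gamma:\,\supp\Gamma\ni(j,t)}\overline W(\Gamma)\,
e^{|\supp\Gamma|+bn(\Gamma)}\le1 .
\ee

Under this condition, the theorem of Koteck\'y and Preiss \cite{KP} states that
$Z(y)\ne0$ and
\be
\label{KP}
\ln Z(y)=\sum_{\mathcal C}\phi(\mathcal C),\qquad
\sum_{\mathcal C:\,\supp\mathcal C\ni(j,t)}|\phi(\mathcal C)|\,e^{bn(\mathcal C)}\le1 .
\ee
The sums are over clusters, that is, sets of polymers connected through
intersections. The number $n(\mathcal C)$ is the total number of plates, and
$\phi(\mathcal C)$ depends only on the weights and intersections of the polymers
in $\mathcal C$. The same formulas hold for any subfamily of polymers. In
particular, forbidding the polymers that meet $q$ given points changes $\ln Z$ by
at most $q$.

\subsection*{Spectral gap}

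Put $y=0$, keep $\tau$ and $L$ fixed, and let $M\to\infty$. A cluster with at most
$M-2$ plates cannot encircle the time direction, so it has the same weight as on
the infinite time axis. On that axis, define $-\tau E$ as the sum of
$\phi(\mathcal C)$ over the clusters whose earliest time is $0$. Equation
(\ref{KP}) gives $|\ln Z+M\tau E|\le2MN_Le^{-b(M-1)}$. Hence
\be
\Tr e^{-M\tau(K-E)}=1+O\left(Me^{-bM}\right).
\ee
This is possible only if $E$ is the lowest eigenvalue of $K$, is simple, and lies
at least $b/\tau=\gm b/s$ below the rest of the spectrum.

\subsection*{Incompressibility}

Suppose a polymer has no plate in some slice. All slice operators conserve $N$, so
the factor $e^{y(N-\nu N_L)}$ can be moved to that slice, where it equals $1$. Thus
$\phi(\mathcal C)$ depends on $y$ only if $\mathcal C$ has plates in every slice.
By Eq. (\ref{KP}), such clusters contribute at most $N_Le^{-bM}$ to $\ln Z(y)$.
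Cauchy's estimates at $y=0$ give
\be
\label{dens}
|\lgl N\rgl-\nu N_L|\le N_Le^{-bM},\qquad
\lgl N^2\rgl-\lgl N\rgl^2\le2N_Le^{-bM}.
\ee
Letting $M\to\infty$ shows that the ground state has exactly $\nu N_L$ atoms.

\subsection*{Correlation functions}

Insert at time $0$ an operator $O$ that acts on the cells of a set $I$, and
separate the polymers meeting $I\times\{0\}$. Conjugate all the operators in their
joint trace by $e^\Theta$. This trace is then bounded by
\[
\left\|e^\Theta Oe^{-\Theta}e^{-N_I}\right\|e^{\nu|I|}\prod\overline W(\Gamma).
\]
The sum over the remaining polymers, divided by $Z$, is at most
$\exp(|I|+\sum|\supp\Gamma|)$ in absolute value. The term with no separated
polymer is proportional to $\Tr(O\bigotimes_jP_j)$. If this trace vanishes, Eq.
(\ref{KPcond}) gives
\be
\label{obs}
|\lgl O\rgl|\le e^{(\nu+1)|I|}\left[(1+e^{-b})^{|I|}-1\right]
\left\|e^\Theta Oe^{-\Theta}e^{-N_I}\right\| .
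\ee

For $O=1-P_j$ and $\Theta=0$, the right-hand side is at most $e^{\nu+1-b}$. Next
let $O=\hat\psi^\dagger(f_i)\hat\psi(f_j)$, where $\hat\psi$ is the field operator
and $f_i,f_j$ are any normalized functions supported in different cells $Q_i,Q_j$.
Then $\|Oe^{-n_i-n_j}\|\le1$. The choice $\vartheta_l=|l-i|_\infty$ gives
$e^\Theta Oe^{-\Theta}=e^{-|i-j|_\infty}O$, so that
$|\lgl O\rgl|\le3e^{2\nu+2-b}e^{-|i-j|_\infty}$.

\subsection*{Mott gap}

Let $\mathcal E(N)$ be the ground-state energy of $H$ with $N$ atoms, and define
\be
\Delta=\mathcal E(\nu N_L+1)+\mathcal E(\nu N_L-1)-2\mathcal E(\nu N_L).
\ee
The spectral gap of $K$ implies $\Delta\ge2b/\tau$.

For an upper bound, let $\Phi_{non}=0$. Remove one enlarged cell $Q_j^+$, impose
Dirichlet conditions on its boundary, and replace $N_L$ by $N_L-1$ in $K$. The
expansion of this system consists of the polymers that avoid the site $j$ at all
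$M$ times. Its $\ln Z$ therefore differs from the original one by at most $M$, and
its ground-state energy is at most $E+1/\tau$. By the argument leading to Eq.
(\ref{dens}), its ground state has $\nu(N_L-1)$ atoms.

Now place $\nu\pm1$ atoms in their ground state in the core $Q_j^-$. They do not
interact with the others. These two trial states give
$\Delta\le E^D_{\nu+1}+E^D_{\nu-1}-2E^D_\nu+2/\tau$.

\subsection*{Statement of the criterion}

Given $\eta>0$, choose $s_0$ so large that $b/s\ge1-\eta$,
$3e^{2\nu+2-b}\le\eta$, and $2/s\le\eta$ for all $s\ge s_0$. Then choose
$\lambda$, $z$, and finally $\delta\le1/4s_0$ as above. We have proved the
following.

\medskip
\noindent{\bf Theorem.} {\it Fix $d$, an integer $\nu\ge1$, $\kappa\ge1$, and
$0<\eta<1$. There is $\delta>0$, depending only on these numbers, such that for
$V_0\ge V_*$ conditions (\ref{cell})--(\ref{small}) imply the following for every
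$L\ge4$.

(i) The operator $H-\mu N$ has a unique ground state in Fock space. This state has
$\nu N_L$ atoms, and the gap above it is at least $(1-\eta)\gm$.

(ii) In the grand canonical state with $0\le T\le\delta\gm$,
\be
\left|\frac{\lgl N\rgl}{N_L}-\nu\right|\le e^{-(1-\eta)\gm/T},\qquad
\frac{\lgl N^2\rgl-\lgl N\rgl^2}{N_L}\le2e^{-(1-\eta)\gm/T},
\ee
\be
\label{corr}
\lgl P_j\rgl\ge1-\eta,\qquad
|\lgl\hat\psi^\dagger(f_i)\hat\psi(f_j)\rgl|\le\eta\,e^{-|i-j|_\infty}\quad(i\ne j).
\ee

(iii) The Mott gap satisfies $\Delta\ge2(1-\eta)\gm$. If $\Phi_{non}=0$, then also
\be
\label{upper}
\Delta\le E^D_{\nu+1}+E^D_{\nu-1}-2E^D_\nu+\eta\gm .
\ee}

By Eq. (\ref{corr}) and $\lgl n_j\rgl\le\nu+1$, the largest eigenvalue of the
one-body density matrix is bounded independently of $L$. There is thus no
condensate, even at $T=0$. The decay in Eq. (\ref{corr}) is exponential even when
the interaction decays as a power.

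\section{Mean-square atomic deviation}

Part (i) of the theorem excludes acoustic phonons, whose lowest energy would
vanish as $1/L$. We now calculate the quantity that enters the Lindemann
criterion. Let $\varrho(x)$ be the Euclidean distance from $x$ to the nearest
site. In the canonical ensemble with $N=\nu N_L$, define
\be
r_0^2=\frac1N\Big\lgl\sum_i\varrho(x_i)^2\Big\rgl .
\ee
This includes both the width of a wave packet and the motion of its center.
Consider any limit in which
\be
\label{limit}
V_0\to\infty,\qquad T/\om_0\to0,\qquad(E_\nu^D-\nu\ep+u)/\om_0\to0 .
\ee

For $|q|\le1/4$, let $F(q)$ be the free energy with $V$ replaced by
$V_q=V-q\om_0^2\varrho^2/4$. Since $V\ge4V_0\varrho^2$, we have
$V_q\ge V_0\varrho^2$. By Appendix A, the lowest Neumann level in $V_q$ is
$\ep_q=\frac12d\om_0[\sqrt{1-q}+o(1)]$. Moreover, the Boltzmann factors $x_l\le1$
of the one-atom levels, measured from $\ep_q$, satisfy $\sum_lx_l\le CN_L$.

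Drop the interaction and compare with the ideal gas at fugacity $1/2$. This gives
\[
e^{-\beta[F(q)-N\ep_q]}\le2^N\prod_l(1-x_l/2)^{-1}\le2^{N+CN_L}.
\]
The product of core ground states gives $F(0)\le N_L(E_\nu^D+\nu^2u/2)$. The
Bogolubov inequality reads $F(q)\le F(0)-Nq\om_0^2r_0^2/4$. Together these yield
\[
q\,\om_0r_0^2\le2d\left[1-\sqrt{1-q}+o(1)\right].
\]
Take the limit (\ref{limit}), and then let $q\to0$ from either side. Uniformly in
$L$, we find
\be
\label{r0}
\frac{r_0^2}{l_0^2}\to\frac d2,\qquad\text{that is,}\qquad
\frac{r_0}{a}\simeq\frac1\pi\sqrt{\frac d2}\left(\frac{E_R}{V_0}\right)^{1/4}.
\ee
There is no infrared divergence in any dimension, and the Lindemann ratio tends
to zero.

The difference from Ref. \cite{YZ} has a simple origin. The vibrational
Hamiltonian used there, Eq. (36) of that paper, contains only relative
displacements. A uniform shift of the atoms then costs nothing, and the spectrum
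is acoustic. In Hamiltonian (\ref{H}), such a shift moves every atom up the wall
of a fixed well. There is no continuous translation symmetry to be broken, and so
no Goldstone mode is required.

\section{Atoms with local interactions}

Let $\Phi_{non}=0$. For $d=1$, take $\Phi=g\delta(x)$ and $R=0$. For $d=2,3$, take
any radial potential $\Phi\ge0$ of range $R$ with $d$-dimensional scattering
length $a_s>0$, and put
\[
g=\frac{4\pi}{\ln(l_0/a_s)}\quad(d=2),\qquad g=8\pi a_s\quad(d=3).
\]
The on-site energy is
\be
U=\frac{g}{(2\pi)^{d/2}\,l_0^d}\;.
\ee
Let $\sigma=gl_0$ for $d=1$, and $\sigma=R/l_0$ for $d=2,3$. Consider any sequence
of lattices and potentials for which
\be
\label{regime}
l_0\to0,\qquad\sigma\to0,\qquad J_R/U\to0 ,
\ee
with no relation between the three rates. Then $U/\om_0\to0$, and $w/U\to0$ by
Eq. (\ref{wJ}). Appendix B shows that, for each fixed $n$,
\be
\label{few}
E_n=n\ep+\tfrac12Un(n-1)+o(U),\qquad E_n^D=E_n+o(U).
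\ee

Large $n$ are handled by monotonicity. In a symmetric state of $n$ atoms, the
energy per atom is $\lgl h_1\rgl+\frac12(n-1)\lgl\Phi(x_1-x_2)\rgl$. Since
$\Phi\ge0$, passing to the reduced state of $n'$ atoms gives
\be
\label{mono}
E_n/n\ge E_{n'}/n'\qquad(n\ge n'\ge1).
\ee

For $\eta\le1/2$, choose
\be
\label{mu}
\mu=\ep+\left(\nu-\tfrac12\right)U,\qquad\gm=\tfrac12(1-\eta)U,\qquad\kappa=4\nu .
\ee
For $n\le2\nu+2$, Eq. (\ref{few}) gives
$E_n-\mu n=\frac12U[(n-\nu)^2-\nu^2]+o(U)$. For larger $n$, Eq. (\ref{mono}) with
$n'=2\nu+2$ eventually gives $E_n/n\ge\ep+\nu U$, and hence $E_n-\mu n\ge nU/2$.
Thus condition (\ref{cell}) holds for all $n$.

Dropping $\Phi$ gives $E_\nu^{D,2}\ge\nu\ep+\om_0/2$, while
$E_\nu^D=\nu\ep+O(U)$. This proves condition (\ref{cellgap}). Condition
(\ref{small}) follows from Eqs. (\ref{regime}) and (\ref{few}). Also, the
right-hand side of Eq. (\ref{upper}) equals $U+\eta\gm+o(U)$. Since the sequence
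was arbitrary, we obtain the following result.

\medskip
\noindent{\bf Corollary 1.} {\it For $d=1,2,3$, every integer $\nu\ge1$, and
$0<\eta\le1/2$, there is $\delta_1>0$ with the following property. If $l_0$,
$\sigma$, and $J_R/U$ are all at most $\delta_1$, then the conclusions of the
theorem hold with the parameters (\ref{mu}). Moreover, for every $L\ge4$,
\be
|\Delta-U|\le2\eta U .
\ee}

For $R\le l_0^2$, the condition on tunneling is $J\le{\rm const}\cdot U$, with a
constant independent of the lattice depth. This is the scale on which the
Bose--Hubbard model is expected to become superfluid \cite{Fisher}. Equation
(\ref{r0}) also applies in the limit (\ref{regime}), provided $T/\om_0\to0$.

For hard spheres in three dimensions, $R=a_s$ and
$U=\sqrt{2/\pi}\,\om_0a_s/l_0$, which gives the window (\ref{new}). In a deep
lattice, every $a_s$ in this window violates Eq. (\ref{YZ}). Nevertheless, the
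insulator is the exact ground state.

\section{Atoms with dipolar interactions}

At unit filling the criterion simplifies for any repulsive interaction, weak or
strong. Let $U_2=E_2-2\ep$ be the exact interaction energy of two atoms in a cell.
Choose
\be
\label{unit}
\gm=\min\{U_2/4,\;\delta\om_0\},\qquad\mu=\ep+\gm,\qquad\kappa=1 .
\ee
Condition (\ref{cell}) is an equality for $n=0,1$. For $n\ge2$ it follows from Eq.
(\ref{mono}), which gives $E_n-n\ep\ge nU_2/2\ge2\gm n$. Condition
(\ref{small}) reduces to $2w+u\le\delta\gm$. It implies condition
(\ref{cellgap}), because the one-atom Dirichlet gap is at least $\om_0/2-w$.

\medskip
\noindent{\bf Corollary 2.} {\it For each $d$ and $\eta$ there is $\delta_2>0$ such
that, for $V_0\ge V_*$, the single inequality
\be
\label{one}
J_R+u\le\delta_2\min\{U_2,\om_0\}
\ee
implies the conclusions of the theorem at $\nu=1$, with the parameters
(\ref{unit}).}
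\medskip

Consider $\Phi(x)=C_D/|x|^3$ in $d=1$ or $2$, which describes dipoles polarized
perpendicular to the line or plane. Take $R=1/4$, and let $\Phi_{loc}$ be the part
of $\Phi$ with $|x|_\infty\le R$. Then $u$ is finite and independent of $V_0$.
Equation (\ref{J}) below gives $J_R\to0$ as $V_0\to\infty$, because $2/\pi>1/2$.

At the same time $U_2\to\infty$. Indeed, for any fixed $A$, the potential
$\min\{\Phi,A\}$ is bounded and equals $A$ near the origin. The one-atom gap
diverges and the ground state concentrates at the site. First-order perturbation
theory therefore gives $\liminf U_2\ge A$.

Thus, \emph{for every $C_D>0$, inequality (\ref{one}) holds in all sufficiently
deep lattices}. Equation (\ref{r0}) applies as well. By comparison, Ref.
\cite{YZ} requires $mC_D/a>0.4$ in two dimensions at any depth, and admits no
localized state in one dimension.

The same argument covers any repulsive power law $|x|^{-\alpha}$ with $\alpha>d$.
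It also covers $C_D/|x|^3$ in three dimensions if this is cut off at a finite
distance, as in the nearest-neighbor treatment of Ref. \cite{YZ}. It does not
cover the full anisotropic dipolar interaction in three dimensions, which is
neither nonnegative nor absolutely summable.

\section{Conclusion}

We have proved that repulsive bosons in a deep optical lattice form a Mott
insulator in true equilibrium, starting from the continuous Hamiltonian with all
its bands and vibrations. The criterion involves the energies of one cell and the
tail of the interaction, and all the bounds are uniform in the system size.

For local interactions, the insulator exists at every integer filling once $J/U$
is small, and its gap is asymptotically $U$. For dipoles on a line or in a plane
at unit filling, no minimal interaction strength is needed. In both cases there is
no acoustic branch, and the mean-square deviation is asymptotically that of an
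atom in an isolated well.

The criterion is sufficient, and we have not evaluated the constant $\delta$. The
proof therefore does not locate the superfluid transition, nor does it certify a
particular experimental depth such as $13E_R$. It also leaves open the regime of
Ref. \cite{Y20}, where intersite forces are strong enough to compete with the
optical potential.

\section*{Appendix A. One atom in a cell}

The one-atom problem separates into one-dimensional problems with a single
nondegenerate minimum. We use the standard harmonic limit for such wells
\cite{Simon}. As $V_0\to\infty$, the two lowest one-dimensional levels, divided by
$\om_0$, tend to $1/2$ and $3/2$. In the variable $x/l_0$, the normalized ground
state tends in $L^2$ to $\pi^{-1/4}e^{-x^2/2}$. The convergence is also uniform,
since the derivatives are bounded in $L^2$.

These statements hold for both the Neumann cell and the Dirichlet core. They give
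the existence of $V_*$. With the frequency $\om_0\sqrt{1-q}$, they also give the
value of $\ep_q$ used in Sec. 6.

\emph{Hopping parameter.} In one dimension, the state at the top of the lowest band
is antiperiodic and vanishes at the cell boundaries. Hence $w=4dJ$ when $R=0$. The
known width of the lowest Mathieu band \cite{DLMF} gives
\be
\label{J}
J\simeq\frac{4}{\sqrt\pi}E_R\left(\frac{V_0}{E_R}\right)^{3/4}
\exp\left(-\frac2\pi\sqrt{V_0}\right).
\ee

For $R>0$, consider again one coordinate. The periodic function
$v=\varphi'/\varphi$ satisfies $v'=V-\ep/d-v^2$. At its extrema $v^2\le V_0$, so
that $|v|\le\sqrt{V_0}$ everywhere. Consequently, for $|x|\le1/2$, the ratio
$\varphi^2((1-R)x)/\varphi^2(x)$ lies between $e^{-R\sqrt{V_0}}$ and
$e^{R\sqrt{V_0}}$.

Now $w/d$ is the minimum of $\int\varphi^2\psi'^2/\int\varphi^2\psi^2$ over the
functions on the core interval that vanish at its ends. If $\psi_0$ is the
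minimizer for $R=0$, the trial function $\psi_0(x/(1-R))$ gives
$w\le4dJ(1-R)^{-2}e^{2R\sqrt{V_0}}$. This proves Eq. (\ref{wJ}).

\emph{Traces.} By reflection, the one-dimensional Neumann levels are among the
levels on a circle of length $2$. For an even potential that is at least $V_0x^2$
on the cell, the Golden--Thompson inequality on that circle gives
\[
\Tr e^{-th^N}\le\sum_{n\in\mathbb Z}e^{-t\pi^2n^2}\int_{-1/2}^{1/2}e^{-tV_0x^2}dx
\le\left(1+\frac1{\sqrt{\pi t}}\right)\sqrt{\frac{\pi}{tV_0}}\;.
\]
For $t=\theta/\om_0$ with fixed $\theta>0$, this is bounded uniformly in
$V_0\ge1$. The lowest level is $O(\om_0)$. So in $d$ dimensions the Neumann levels
$\ep^{(l)}$ obey
\be
\label{trace}
\sum_l\exp\left[-\theta\,(\ep^{(l)}-\ep^{(0)})/\om_0\right]\le C(\theta,d).
\ee
This applies to both $V$ and $V_q$. With Neumann bracketing, it gives the bound on
$\sum_lx_l$ used in Sec. 6.

Finally, we have $K^N\ge\gm(n-\nu)$. Dropping $\Phi$, we also have
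$K^N\ge\sum_i(h_i-\ep)-\kappa\gm n$. Averaging these inequalities with the weights
$1-\theta$ and $\theta=1/(2\kappa+2)$ gives
\[
K^N\ge\theta\sum_i(h_i-\ep)+\tfrac12\gm n-\gm\nu .
\]
Since $\gm\le\om_0$, it follows that
\[
\Tr e^{-K^N/\gm}\le e^\nu\prod_l\left[1-e^{-1/2-\theta(\ep^{(l)}-\ep)/\om_0}\right]^{-1}.
\]
By Eq. (\ref{trace}), this is at most a constant $C_0$, as claimed in Eq. (\ref{KN}).

\section*{Appendix B. Several atoms in a cell}

We prove that, for fixed $n\ge2$ and $l_0,\sigma\to0$,
\be
\label{two}
n\ep+[1-o(1)]\binom n2U\le E_n\le E_n^D\le n(\ep+w)+[1+o(1)]\binom n2U .
\ee
This implies Eq. (\ref{few}), which is immediate for $n=0,1$. The method is that of
Dyson and of Lieb and Yngvason \cite{LSSY}.

Measure lengths in units of $l_0$ and energies in units of $l_0^{-2}$. Then
$g\to0$, $R\to0$, and $U=g(2\pi)^{-d/2}$. The operator $H_0=\sum_i(h_i-\ep)$ has a
gap of at least $1$. The normalized one-atom ground states $\varphi$ and
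$\varphi_D$ converge to the Gaussian, uniformly and in $L^2$. In particular, the
integrals of their fourth powers tend to $(2\pi)^{-d/2}$.

For $d=1$, the Sobolev inequality bounds the interaction, as a form, by
$Cg(1+H_0)$. First-order perturbation theory then gives Eq. (\ref{two}), with an
error $O(g^2)$. From now on $d=2,3$.

\emph{Lower bound.} Write the wave function as $F\prod_i\varphi(x_i)$. Its energy
above $n\ep$ is
\[
\sum_i\int\Big[|\nabla_iF|^2+\tfrac12\sum_{k\ne i}\Phi(x_i-x_k)|F|^2\Big]
\prod_l\varphi^2(x_l)\,dx_l .
\]
Fix a small $r_1>0$. Let $\chi$ be the indicator of the shell $r_1/2<|x|<r_1$,
normalized to unit integral. Dyson's lemma (Ref. \cite{LSSY}, Chaps. 2 and 3)
gives, for $R<r_1/2$ and any convex set $\mathcal B$ containing the origin,
\[
\int_{\mathcal B}\left(|\nabla F|^2+\tfrac12\Phi|F|^2\right)
\ge\frac{g_1}{2}\int_{\mathcal B}\chi|F|^2 .
\]
Here $g_1=8\pi a_s$ for $d=3$, and $g_1=4\pi/\ln(r_1/a_s)$ for $d=2$. In both
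cases $g_1/g\to1$.

Set aside a fixed fraction $t$ of the gradient terms, and fix a large $A$. For each
$k\ne i$ with $|x_k|\le A$, apply the lemma in the variable $x_i$, on the set where
$|x_i-x_k|<r_1$ and $x_k$ is the nearest neighbor of $x_i$. These sets are convex,
and they are disjoint for different $k$. On each of them, $\varphi^2(x_i)$ is
constant up to a factor $1+O(Ar_1)+o(1)$. So $E_n-n\ep$ is at least the lowest
eigenvalue of
\[
tH_0+(1-t)[1-O(Ar_1)-o(1)]\,\frac g2\sum_{i\ne k}\chi(x_i-x_k)\,I_{ik},
\]
where $I_{ik}$ indicates that $|x_k|\le A$ and that $x_k$ is nearest to $x_i$.

For fixed $t,A,r_1$, the second term has norm $O(g)$, while the first has a gap of
at least $t$. The eigenvalue is therefore the expectation of the second term in
$\prod_i\varphi(x_i)$, up to $O(g^2)$. The nearest-neighbor restriction changes
this expectation by a relative amount $O(r_1^d)$. Divide by $g$ and pass to the
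limit. Then let $r_1\to0$, $A\to\infty$, and $t\to0$, in this order. The lower
bound in Eq. (\ref{two}) follows.

\emph{Upper bound.} Let $f$ solve $-2\nabla^2f+\Phi f=0$ for $|x|<1$, with $f=1$
for $|x|\ge1$. The standard properties of this radial solution \cite{LSSY} are
\[
0\le f\le1,\qquad0\le f'(r)\le Cg\,r^{1-d},\qquad
\int\left(2|\nabla f|^2+\Phi f^2\right)=g[1+o(1)].
\]
They imply that $\int|\nabla f|$ and $\int(1-f^2)$ are $O(g)$.

Take the trial function $\prod_i\varphi_D(x_i)\prod_{i<k}f(x_i-x_k)$. Its squared
norm is $1-O(g)$. In its energy above $n(\ep+w)$, each pair contributes at most
$g[1+o(1)]\int\varphi_D^4$, by Young's inequality. The terms containing gradients
of two different factors $f$ are $O(g^2)$, because $\varphi_D$ is uniformly
bounded. This gives the upper bound in Eq. (\ref{two}).

\end{document}
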